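\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\zb}{\boldsymbol z}
\newcommand{\ub}{\boldsymbol u}
\newcommand{\rb}{\boldsymbol r}
\newcommand{\eb}{\boldsymbol e}
\newcommand{\pb}{\boldsymbol p}
\newcommand{\xb}{\boldsymbol x}
\newcommand{\yb}{\boldsymbol y}
\newcommand{\vb}{\boldsymbol v}
\newcommand{\wb}{\boldsymbol w}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\thetab}{{\boldsymbol\theta}}
\newcommand{\betab}{\boldsymbol\beta}
\newcommand{\gammab}{\boldsymbol\gamma}
\newcommand{\sigmab}{\boldsymbol\sigma}
\newcommand{\mub}{\boldsymbol\mu}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathbb M_L[0,T]}
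\newcommand{\DD}{\mathbb D^d[0,T]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Large deviations for two scale kinetics: a short proof]{A short proof of the large deviation principle for two scale chemical kinetic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Li and Lin stated a joint large deviation principle for the concentrations in a reaction network and the occupation measure of a fast, fully coupled switching variable. We give a short proof, built on one compactness lemma and one change of measure. On the whole space we recover their theorem in full. On the orthant we show that their lower bound is false as stated, even for an interior initial point. There we prove goodness, the upper bound and the lower bound along interior paths under their hypotheses. We prove the full lower bound under an explicit boundary condition, which their genetic switching model satisfies.

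\section{Introduction}

A two scale chemical kinetic process is a Markov process $(\zb_n,\xi_n)$ with generator
\begin{equation}\label{eq:gen}
\mathcal L_nf(\zb,i)=n\sum_{l=1}^S\lambda_l(\zb,i)\big[f(\zb+\ub_l/n,i)-f(\zb,i)\big]+n\sum_{j\ne i}q_{ij}(\zb)\big[f(\zb,j)-f(\zb,i)\big].
\end{equation}
The slow variable $\zb_n$ lists the concentrations of $d$ species in a volume $n$. Reaction $l$ has propensity $\lambda_l\ge0$ and state change vector $\ub_l\in\mathbb Z^d$. The fast variable $\xi_n$ lives in $\mathbb Z_D=\{1,\dots,D\}$. The rates are defined on a set $W$, which is either the orthant $[0,\infty)^d$ or $\R^d$. We fix $\zb_n(0)=\zb^0\in W$ and $\xi_n(0)$. It is part of the model that no reaction leads out of the state space $W\cap(\zb^0+n^{-1}\mathbb Z^d)$. The standard example is a single gene that switches on and off at rates set by its own protein product.

Li and Lin \cite{LL} formulated the large deviation principle (LDP) for $\zb_n$ together with the occupation measure of $\xi_n$. Their argument follows \cite{Liptser,SW95}. It interpolates the process, perturbs the rate functional, and discretizes the target path on two nested time grids. The closest later work is that of Yasodharan and Sundaresan \cite{YS}. They prove the joint LDP for mean-field models on a simplex by Puhalskii's method \cite{Puh}, using subsequential rate functions, variational problems in Orlicz spaces and a series of approximations. The Hamilton--Jacobi method \cite{Pop,KS} treats the slow variable and rests on a comparison principle for viscosity solutions. Slow variables that solve ordinary or stochastic differential equations are treated in \cite{FGR,BDG}.

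Our aim is a proof that needs none of this machinery and quotes no large deviation theorem. It rests on two observations.
\begin{enumerate}
\item Bounds on the \emph{running suprema} of countably many exponential martingales force a sequence of paths to have a limit point of bounded cost. This one fact replaces the separate proofs of localization, exponential tightness and lower semicontinuity.
\item One can tilt the process directly by the optimal jump fluxes, although they are merely integrable in time. The only preparation needed is a convex combination.
\end{enumerate}

The ingredients have precedents. Exponential martingales are the usual source of upper bounds \cite{DEW,Puh}. The flux form of the cost is in \cite[Theorem 5.26]{SW95} and \cite{BFG,PR}. Identifying an occupation measure through stationarity is the averaging argument of \cite{Kurtz}. Pulling a path towards an interior point, with dominated convergence for the cost, is taken from \cite{PS}. Leaving the boundary during a short initial period goes back to \cite{SW05}, and doing so along a fixed list of reactions is in \cite{DRW,AAPR}.

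One point must be made at the outset. The whole space result \cite[Theorem 2.4]{LL} is proved here in full. The orthant result \cite[Theorem 2.2]{LL} cannot be, because its lower bound is false under the stated hypotheses (Proposition \ref{pro:counter}). Its proof relies on two boundary estimates, \cite[(4.1), (4.2)]{LL}, which those hypotheses do not imply. We prove the theorem whenever these two estimates hold, and we derive estimates that suffice from an explicit condition on the rates. The other parts of the theorem need no extra hypothesis.

Fix $T>0$. Let $\DD$ be the space of c\`adl\`ag paths in $\R^d$ with the Skorohod metric $\rho^{(1)}$. Let $\M$ be the space of measures $\nu(dt,i)=w_i(t)\,dt$ on $[0,T]\times\mathbb Z_D$, where $\wb(t)$ is a probability vector, with the L\'evy--Prohorov metric $\rho^{(2)}$. We write $\wb,\wb',\wb^\epsilon,\dots$ for the densities of $\nu,\nu',\nu^\epsilon,\dots$. The occupation measure $\nu_n$ has density $\wb^n(t)=\eb_{\xi_n(t)}$, where the $\eb_i$ are the standard basis vectors.

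The densities are bounded, so $\rho^{(2)}$ induces the weak$^*$ topology of $L^\infty$, and $\M$ is compact. By equicontinuity it follows that, for $\varphi\in L^1[0,T]$,
\begin{equation}\label{eq:weak}
\nu\mapsto\int_0^{\,\cdot}\varphi\,w_i\,ds\quad\text{is continuous from $\M$ to $C[0,T]$.}
\end{equation}
The pair $(\zb_n,\nu_n)$ lies in the closed subspace
\[
\X=\big\{(\rb,\nu)\in\DD\times\M:\ \rb(0)=\zb^0,\ \rb([0,T])\subset W\big\}.
\]
We state the LDP in $\X$. Equivalently, it holds in the product space with the rate set to $+\infty$ off $\X$.

Section 2 contains the statements, the application and the counterexamples. Section 3 proves everything that does not involve the boundary, and Section 4 treats the boundary. The counterexamples are verified in the Appendix.

\section{Main result and its application}

\subsection{Main theorem}

\begin{ass}\label{ass:rates}
The rates have the following regularity.
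\begin{enumerate}
\item Each $\lambda_l(\cdot,i)$ is Lipschitz on $W$, and is either positive on the interior $W^\circ$ or identically zero.
\item For $i\ne j$, the function $\log q_{ij}$ is bounded and Lipschitz on $W$.
\end{enumerate}
\end{ass}

This is implied by \cite[Assumption 2.1]{LL} on the orthant and by \cite[Assumption 2.3]{LL} on $\R^d$. The rates grow at most linearly, so the process does not explode. The next assumption is the one we add on the orthant.

\begin{ass}\label{ass:bdry}
There are $\alpha\ge0$ and a possibly empty list $(l_1,i_1),\dots,(l_k,i_k)$ of reactions and fast states with the following properties. Put
\[
\vb_0=0,\qquad \vb_j=\ub_{l_1}+\dots+\ub_{l_j},\qquad \vb=\vb_k,\qquad \Gamma_\epsilon(\zb)=\zb+\epsilon\vb+\alpha\epsilon(\zb^0-\zb).
\]
\begin{enumerate}
\item For each compact $V\subset W$ there are $\kappa,m>0$ such that, for all small $\epsilon>0$,
\[
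\Gamma_\epsilon(\zb)\in W^\circ\quad\text{and}\quad\lambda_l(\Gamma_\epsilon(\zb),i)\ge\kappa\,\lambda_l(\zb,i)^m\qquad\text{for all $\zb\in V$ and all $l,i$.}
\]
\item There is $m>0$ such that, for $1\le j\le k$ and all small $s>0$ and $t\ge0$, the point $\xb=\zb^0+t\vb+s\vb_{j-1}$ lies in $W$ and $\lambda_{l_j}(\xb,i_j)\ge(s+t)^m$.
\end{enumerate}
\end{ass}

Part (1) says that a small push into the interior does not reduce a propensity too much. Part (2) says that the process can make this push from $\zb^0$. It is void if the list is empty.

The rate functional is that of \cite{LL}. Put
\begin{align*}
L_s(\zb,\betab,\wb)&=\sup_{\pb\in\R^d}\Big\{\ip{\pb}{\betab}-\sum_{l,i}w_i\lambda_l(\zb,i)\big(e^{\ip{\pb}{\ub_l}}-1\big)\Big\},\\
L_f(\zb,\wb)&=\sup_{\sigmab\in\R^D}\Big\{-\sum_{i\ne j}w_iq_{ij}(\zb)\big(e^{\sigma_j-\sigma_i}-1\big)\Big\}.
\end{align*}
For a path $\rb$ in $W$, with any starting point, let
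\begin{equation}\label{eq:I}
I(\rb,\nu)=\int_0^T\big[L_s(\rb,\dot\rb,\wb)+L_f(\rb,\wb)\big]\,dt
\end{equation}
if $\rb$ is absolutely continuous, and $I(\rb,\nu)=\infty$ otherwise.

\begin{thm}\label{thm:orthant}
Let $W$ be the orthant, and let Assumptions \ref{ass:rates} and \ref{ass:bdry} hold. Then $(\zb_n,\nu_n)$ satisfies the LDP in $(\X,\rho^{(1)}\times\rho^{(2)})$ with good rate functional $I$:
\begin{itemize}
\item[(0)] $I\ge0$, and $\{(\rb,\nu)\in\X:I(\rb,\nu)\le K\}$ is compact for each $K<\infty$;
\item[(1)] $\displaystyle\limsup_{n\to\infty}\frac1n\log\PP\big((\zb_n,\nu_n)\in F\big)\le-\inf_FI$ for all closed $F\subset\X$;
\item[(2)] $\displaystyle\liminf_{n\to\infty}\frac1n\log\PP\big((\zb_n,\nu_n)\in G\big)\ge-\inf_GI$ for all open $G\subset\X$.
\end{itemize}
\end{thm}

We deduce this from the following result, which has no boundary hypothesis.

\begin{thm}\label{thm:general}
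Let $W$ be the orthant or $\R^d$, and let Assumption \ref{ass:rates} hold. Then {\rm(0)} and {\rm(1)} hold, and {\rm(2)} holds with the infimum restricted to pairs with $\rb([0,T])\subset W^\circ$. In particular, the full LDP holds when $W=\R^d$.
\end{thm}

\subsection{Application to the genetic switch and other models}

The genetic switching model of \cite{LL} has fast states $\xi\in\{0,1\}$, switching rates as in Assumption \ref{ass:rates}(2), and the propensities
\[
\lambda_1=b^{-1}\xi,\qquad\lambda_2=\gamma z_1,\qquad\lambda_3=\gamma bz_1,\qquad\lambda_4=z_2,
\]
with $b,\gamma>0$, $\ub_1=-\ub_2=(1,0)$ and $\ub_3=-\ub_4=(0,1)$. Here $\lambda_1(\cdot,0)\equiv0$, which is why we admit propensities that vanish identically. Take $\alpha=0$ and the list $(1,1),(3,1)$, so that $\vb=\ub_1+\ub_3$. Assumption \ref{ass:bdry}(1) holds because the propensities are nondecreasing in $\zb$. Part (2) holds with $m=2$, because the two propensities in it are at least $b^{-1}$ and $\gamma b(s+t)$. So Theorem \ref{thm:orthant} applies to every initial state, including the origin.

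Assumption \ref{ass:bdry} also holds in two general situations.

\emph{Interior start and polynomial decay.} Let $\zb^0\in W^\circ$. Suppose that on each compact subset of $W$ every nonzero propensity is at least $c\operatorname{dist}(\zb,\partial W)^m$, for some $c>0$ and $m\ge1$. Linear, Michaelis--Menten and Hill kinetics have this property. Take the empty list and $\alpha=1$. Then $y=\lambda_l(\Gamma_\epsilon(\zb),i)\ge c'\epsilon^m$ for $\zb\in V$, and the Lipschitz bound gives $\lambda_l(\zb,i)\le y+C\epsilon\le C'y^{1/m}$.

\emph{Monotone small rates, in the spirit of \cite{SW05}.} Suppose that a vector $\vb$ with positive entries is a sum of vectors $\ub_l$ with $\max_i\lambda_l(\zb^0,i)>0$. Suppose also that, for some $\eta>0$, we have $\lambda_l(\zb+\epsilon\vb,i)\ge\lambda_l(\zb,i)$ whenever $0<\epsilon<\eta$ and $\lambda_l(\zb,i)<\eta$. Then one can take $\alpha=0$, $m=1$ and $\kappa=1/2$.

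\subsection{A boundary hypothesis is needed}

\begin{pro}\label{pro:counter}
Let $q_{ij}\equiv1$, and consider the following systems on the orthant, whose propensities do not depend on the fast state:
\begin{itemize}
\item[(a)] $d=1$, $z^0=0$, $u_1=1$ and $\lambda_1(z)=z$;
\item[(b)] $d=2$, $T=3$, $\zb^0=(1,1)$, $\ub_1=(1,0)$, $\ub_2=(0,-1)$ and
\[
\lambda_1(\zb)=\big(|z_1-2|-z_2\big)^++e^{-1/z_2^2},\qquad\lambda_2(\zb)=z_2,
\]
where the exponential is $0$ at $z_2=0$.
\end{itemize}
Both satisfy \cite[Assumption 2.1]{LL}, and for both the lower bound {\rm(2)} fails.
\end{pro}

The obstruction in (a) is well known; see \cite{AAPR}. System (b) shows that an interior start does not rescue the statement. System (a) satisfies part (1) of Assumption \ref{ass:bdry} with $v=1$ and $\alpha=0$, and system (b) satisfies part (2) with the empty list. So neither part can be dropped.

\section{Proof of Theorem \ref{thm:general}}

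We treat reactions and switches alike and call both \emph{channels}. A channel $a$ has a fast state $i_a$ in which it can fire, a rate $c_a$, and a jump $\gammab_a\in\R^d\times\R^D$.
\begin{itemize}
\item Each pair $(l,i)$ with $\lambda_l(\cdot,i)\not\equiv0$ is a channel, with $i_a=i$, $c_a=\lambda_l(\cdot,i)$ and $\gammab_a=(\ub_l,0)$.
\item Each switch $i\to j$, $j\ne i$, is a channel, with $i_a=i$, $c_a=q_{ij}$ and $\gammab_a=(0,\eb_j-\eb_i)$.
\end{itemize}
Write $w_a$ for $w_{i_a}$. The number $N_a(t)$ of firings of $a$ has intensity $\Lambda_a(t)=n\,w^n_a(t-)\,c_a(\zb_n(t-))$, and
\begin{equation}\label{eq:count}
\sum_aN_a(t)\gammab_a=\big(n(\zb_n(t)-\zb_n(0)),\ \wb^n(t)-\wb^n(0)\big).
\end{equation}
With $\thetab=(\pb,\sigmab)$, the integrand of \eqref{eq:I} is
\begin{equation}\label{eq:H}
L_s+L_f=\sup_{\thetab}\big\{\ip{\pb}{\betab}-H(\zb,\wb,\thetab)\big\},\qquad H(\zb,\wb,\thetab)=\sum_aw_ac_a(\zb)\big(e^{\ip{\thetab}{\gammab_a}}-1\big).
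\end{equation}

We use three textbook facts \cite{Bremaud,DV} about nonexplosive counting processes $N_a$ with no common jumps and with intensities $\Lambda_a$ in their own filtration. The functions $f,f_a$ below are bounded and deterministic.
\begin{itemize}
\item[(P1)] $\exp\sum_a\big\{\int_0^tf_a\,dN_a-\int_0^t(e^{f_a}-1)\Lambda_a\,ds\big\}$ is a supermartingale.
\item[(P2)] If $\mathbb E\int_0^T\Lambda_a\,ds<\infty$, then $\int_0^tf\,(dN_a-\Lambda_a\,ds)$ is a martingale with variance $\mathbb E\int_0^tf^2\Lambda_a\,ds$.
\item[(P3)] The probability density that the firings in $[0,T]$ are exactly $a_1,\dots,a_N$, at times $t_1<\dots<t_N$, is $\prod_j\Lambda_{a_j}(t_j)\exp\big(-\sum_a\int_0^T\Lambda_a\,dt\big)$.
\end{itemize}

\subsection{Upper bound}

Let $\Theta$ be the countable set of step functions $\thetab=(\pb,\sigmab):(0,T]\to\mathbb Q^{d+D}$ whose steps are intervals $(s,s']$ with endpoints in $T\mathbb Q$. For $\thetab\in\Theta$ and $(\rb,\nu)\in\X$ put
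\[
\Phi_\thetab(\rb,\nu)=\sup_{0\le t\le T}\Big\{\int_0^t\ip{\pb}{d\rb}-\int_0^tH(\rb,\wb,\thetab)\,ds\Big\}.
\]
The first integral is a finite linear combination of increments of $\rb$, so it is defined for every path.

\begin{lem}\label{lem:mart}
For each $\thetab\in\Theta$ there is a constant $C_\thetab$ such that $\PP(\Phi_\thetab(\zb_n,\nu_n)>K)\le e^{C_\thetab-nK}$ for all $n$ and $K$.
\end{lem}

\begin{proof}
By (P1) with $f_a=\ip{\thetab}{\gammab_a}$ and \eqref{eq:count},
\[
\exp\Big\{n\int_0^t\ip{\pb}{d\zb_n}-n\int_0^tH(\zb_n,\wb^n,\thetab)\,ds+\int_0^t\ip{\sigmab}{d\wb^n}\Big\}
\]
is a positive supermartingale that starts at $1$. Each step of $\thetab$ contributes at most $2\sup\|\sigmab\|$ in absolute value to the last integral, which is therefore bounded by a constant $C_\thetab$. Now apply the maximal inequality.
\end{proof}

\begin{lem}[Compactness]\label{lem:compact}
Let $0\le K<\infty$ and $(\rb^j,\nu^j)\in\X$. Suppose that, for each $\thetab\in\Theta$, we have $\Phi_\thetab(\rb^j,\nu^j)\le K$ for all large $j$. Then a subsequence converges to some $(\rb,\nu)\in\X$ with $I(\rb,\nu)\le K$.
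\end{lem}

\begin{proof}
In this proof $|\cdot|$ is the maximum norm. We have $H(\zb,\wb,0)=0$, and $|H(\zb,\wb,\thetab)|\le C_R(1+|\zb|)$ when $|\thetab|\le R$. Fix $R\in\mathbb N$ and $s<s'$ in $T\mathbb Q\cap[0,T]$. The $2d$ test functions $(\pm R\eb_i,0)\mathbf 1_{(s,s']}$ give, for large $j$,
\begin{equation}\label{eq:osc}
|\rb^j(t)-\rb^j(s)|\le\frac KR+\frac{C_R}R\int_s^t\big(1+|\rb^j(\tau)|\big)\,d\tau\qquad\text{for all }t\in[s,s'].
\end{equation}
Taking $R=1$ and $[s,s']=[0,T]$, Gronwall's inequality shows that the $\rb^j$ are uniformly bounded. Pass to a subsequence along which $\nu^j\to\nu$ and $\rb^j$ converges at each point of $T\mathbb Q\cap[0,T]$.

Given $\eta>0$, choose $R>K/\eta$, and then a finite grid so fine that the right side of \eqref{eq:osc} is below $2\eta$ on each closed cell. This shows that the subsequence $\rb^j$ is uniformly Cauchy and that its limit $\rb$ is continuous. Thus $(\rb^j,\nu^j)\to(\rb,\nu)$ in $\X$. Since $c_a(\rb^j)\to c_a(\rb)$ uniformly and $H$ is linear in $\wb$, \eqref{eq:weak} yields
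\begin{equation}\label{eq:dual}
\int_0^T\ip{\pb}{d\rb}-\int_0^TH(\rb,\wb,\thetab)\,dt\le K\qquad\text{for all }\thetab\in\Theta.
\end{equation}

Take finitely many disjoint intervals $(s_m,t_m]$ with endpoints in $T\mathbb Q$. Let $\thetab$ equal a suitable $(\pm R\eb_i,0)$ on each of them and $0$ elsewhere. Then \eqref{eq:dual} gives
\[
\sum_m|\rb(t_m)-\rb(s_m)|\le K/R+C_R'\sum_m(t_m-s_m).
\]
By continuity this holds for arbitrary endpoints. As $R$ is arbitrary, $\rb$ is absolutely continuous.

Every bounded measurable $\thetab$ is an a.e.\ limit of a uniformly bounded sequence in $\Theta$. So \eqref{eq:dual} extends to such $\thetab$ by dominated convergence. Enumerate $\mathbb Q^{d+D}$, starting with $0$, and let $\thetab(t)$ be the first maximizer of $\ip{\pb}{\dot\rb(t)}-H(\rb(t),\wb(t),\thetab)$ among the first $N$ points. As $N\to\infty$, monotone convergence and \eqref{eq:H} give $I(\rb,\nu)\le K$.
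\end{proof}

\begin{proof}[Proof of {\rm(1)}]
Let $F$ be closed. We may assume $\inf_FI>0$. Let $0\le K<\inf_FI$, and write $\Theta=\{\thetab_1,\thetab_2,\dots\}$. For some $j$,
\[
F\subset\{\Phi_{\thetab_1}>K\}\cup\dots\cup\{\Phi_{\thetab_j}>K\}.
\]
Otherwise we could pick for each $j$ a point of $F$ outside this union, and Lemma \ref{lem:compact} would produce a point of $F$ with $I\le K$. Lemma \ref{lem:mart} now gives $\PP((\zb_n,\nu_n)\in F)\le Ce^{-nK}$ with $C$ independent of $n$. Let $K\uparrow\inf_FI$.
\end{proof}

\subsection{Lower bound}

For $x,y\ge0$ let
\begin{equation}\label{eq:h}
h(x|y)=\sup_{s\in\R}\{sx-y(e^s-1)\}=x\log\frac xy-x+y,
\end{equation}
so that $h(0|y)=y$, and $h(x|0)=\infty$ for $x>0$. This function is nonnegative, jointly convex and lower semicontinuous. For a continuous path $\rb$ in $W$ and measurable functions $\mu_a\ge0$, define the \emph{cost}
\[
J(\rb,\nu,\mub)=\sum_a\int_0^Th\big(\mu_a\,\big|\,w_ac_a(\rb)\big)\,dt.
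\]
If the cost is finite, then
\begin{equation}\label{eq:int}
\mu_a,\qquad\mu_a\log\mu_a,\qquad\mu_a\log c_a(\rb)\qquad\text{are integrable.}
\end{equation}
For $\mu_a$, take $s=1$ in \eqref{eq:h}. For the other two, $w_a\le1$ gives
\[
h(\mu_a|w_ac_a(\rb))\ge(\mu_a\log\mu_a-\mu_a)+\mu_a\log(1/c_a(\rb)),
\]
and the two terms on the right are bounded below by $-1$ and $-C\mu_a$.

Call $\mub$ a \emph{flux} for an absolutely continuous path $\rb$ if
\begin{equation}\label{eq:flux}
\sum_a\mu_a(t)\gammab_a=(\dot\rb(t),0)\qquad\text{for a.e.\ }t.
\end{equation}
That is, the reactions produce the velocity $\dot\rb$, and the switches into and out of each fast state balance.

\begin{lem}\label{lem:flux}
Every flux for $\rb$ satisfies $J(\rb,\nu,\mub)\ge I(\rb,\nu)$. If $I(\rb,\nu)<\infty$, some flux gives equality.
\end{lem}

\begin{proof}
Fix $t$, and put $y_a=w_a(t)c_a(\rb(t))$, $\bb=(\dot\rb(t),0)$ and
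\[
f(\thetab)=\ip{\thetab}{\bb}-\sum_ay_a\big(e^{\ip{\thetab}{\gammab_a}}-1\big).
\]
Then $\ell=\sup f$ is the integrand of $I$. If $\sum_a\mu_a\gammab_a=\bb$, taking $s=\ip{\thetab}{\gammab_a}$ in \eqref{eq:h} shows that $\sum_ah(\mu_a|y_a)\ge\ell$. This proves the first claim.

Suppose that $\ell<\infty$. The strongly concave function $f(\thetab)-\|\thetab\|^2/(2j)$ has a unique maximizer $\thetab_j$, which depends continuously on $(\yb,\bb)$. Comparison with $\thetab=0$ gives $\|\thetab_j\|^2\le2j\ell$. Put $\mu^j_a=y_ae^{\ip{\thetab_j}{\gammab_a}}$. The gradient vanishes at $\thetab_j$, so
\[
\sum_a\mu^j_a\gammab_a=\bb-\thetab_j/j\longrightarrow\bb,\qquad\sum_ah(\mu^j_a|y_a)=f(\thetab_j)-\|\thetab_j\|^2/j\le\ell.
\]
Hence $(\mub^j)$ is bounded, and each limit point minimizes $\sum_ah(\mu_a|y_a)$ subject to $\sum_a\mu_a\gammab_a=\bb$, with value $\ell$. This sum is strictly convex where it is finite, so the minimizer is unique and $\mub^j$ converges. The limit is measurable in $t$ because each $\mub^j$ is.
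\end{proof}

The next lemma is our only approximation step, and it will also be used at the boundary. Let $\bar\wb=(1/D,\dots,1/D)$. Let $\bar\mu_a=1$ for switches and $\bar\mu_a=0$ for reactions, so that $\sum_a\bar\mu_a\gammab_a=0$.

\begin{lem}\label{lem:approx}
Let $\mub$ be a flux for $\rb$ with $J(\rb,\nu,\mub)<\infty$. For $\alpha\ge0$ and $\vb\in\R^d$ put
\[
\rb^\epsilon=\rb+\epsilon\vb+\alpha\epsilon(\rb(0)-\rb),\qquad(\wb^\epsilon,\mub^\epsilon)=(1-\alpha\epsilon)(\wb,\mub)+\alpha\epsilon(\bar\wb,\bar\mub).
\]
Suppose there are $\kappa,m>0$ such that, for all small $\epsilon>0$, the path $\rb^\epsilon$ lies in $W$ and $c_a(\rb^\epsilon)\ge\kappa\,c_a(\rb)^m$ on $[0,T]$ for all $a$. Then $\mub^\epsilon$ is a flux for $\rb^\epsilon$ when $\epsilon$ is small, and
\[
\limsup_{\epsilon\to0}J(\rb^\epsilon,\nu^\epsilon,\mub^\epsilon)\le J(\rb,\nu,\mub).
\]
\end{lem}

\begin{proof}
Equation \eqref{eq:flux} holds because $\dot\rb^\epsilon=(1-\alpha\epsilon)\dot\rb$. By convexity of $h$,
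\[
J(\rb^\epsilon,\nu^\epsilon,\mub^\epsilon)\le J(\rb^\epsilon,\nu,\mub)+\alpha\epsilon\,J(\rb^\epsilon,\bar\nu,\bar\mub).
\]
The last term is $O(\epsilon)$, since the rates are locally bounded and the $q_{ij}$ are bounded below. Also
\[
J(\rb^\epsilon,\nu,\mub)-J(\rb,\nu,\mub)=\sum_a\int_0^T\Big[\mu_a\log\frac{c_a(\rb)}{c_a(\rb^\epsilon)}+w_a\big(c_a(\rb^\epsilon)-c_a(\rb)\big)\Big]dt,
\]
where the first term is $0$ when $\mu_a=0$. Finite cost forces $c_a(\rb)>0$ a.e.\ on $\{\mu_a>0\}$, so the integrand tends to $0$ a.e. Since $\kappa c_a(\rb)^m\le c_a(\rb^\epsilon)\le C$, it is dominated by $C'(1+\mu_a+\mu_a|\log c_a(\rb)|)$. This is integrable by \eqref{eq:int}, so the difference tends to $0$.
\end{proof}

Let $B_\delta(\rb,\nu)$ be the set of pairs $(\rb',\nu')$ with $\sup_t\|\rb'(t)-\rb(t)\|<\delta$ and $\rho^{(2)}(\nu',\nu)<\delta$. The uniform distance dominates $\rho^{(1)}$, so every neighborhood of $(\rb,\nu)$ contains such a set. The lower bound in Theorem \ref{thm:general} therefore follows from the next proposition with $\xb_n=\zb^0$.

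\begin{pro}\label{pro:interior}
Let $\rb([0,T])\subset W^\circ$ and $I(\rb,\nu)<\infty$. Start the process from states $(\xb_n,i_n)$ with $\xb_n\to\rb(0)$. Then, for every $\delta>0$,
\[
\liminf_{n\to\infty}\frac1n\log\PP_{\xb_n,i_n}\big((\zb_n,\nu_n)\in B_\delta(\rb,\nu)\big)\ge-I(\rb,\nu).
\]
\end{pro}

\begin{proof}
Take the optimal flux from Lemma \ref{lem:flux}, and apply Lemma \ref{lem:approx} with $\alpha=1$ and $\vb=0$. Its hypothesis holds because the rates are bounded above and away from zero near the range of $\rb$. For small $\epsilon$, the path $\rb^\epsilon$ lies in $W^\circ$ and $B_{\delta/2}(\rb^\epsilon,\nu^\epsilon)\subset B_\delta(\rb,\nu)$. So it suffices to prove the bound with $J=J(\rb,\nu,\mub)$ in place of $I(\rb,\nu)$, for a flux of finite cost such that
\[
w_i\ge\epsilon/D\ \text{ for all }i,\qquad\mu_a\ge\epsilon\ \text{ for all switches }a.
\]

Put $g_a=\mu_a/w_a$. By \eqref{eq:int}, both $g_a$ and $g_a\log g_a$ are integrable. Let $Q_n$ be the law under which $N_a$ has intensity $n\,g_a(t)\,w^n_a(t-)$, with $(\zb_n,\xi_n)$ still started at $(\xb_n,i_n)$ and given by \eqref{eq:count}. To construct it, take independent Poisson processes with intensities $ng_a$, and keep a point $t$ of the $a$th one when $\xi_n(t-)=i_a$. All limits of random variables below are in $Q_n$-probability.

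\emph{Step 1: the counts follow their compensators.} If $fg_a$ is integrable, then
\begin{equation}\label{eq:lln}
\sup_{t\le T}\Big|\frac1n\int_0^tf\,dN_a-\int_0^tfg_aw^n_a\,ds\Big|\longrightarrow0.
\end{equation}
For bounded $f$ this follows from (P2) and Doob's inequality, since the variance is $O(1/n)$. In general, replacing $f$ by $f\mathbf 1_{\{|f|\le R\}}$ changes the supremum by at most $2\int_{\{|f|>R\}}|f|g_a\,ds$ in mean. This bound does not depend on $n$ and vanishes as $R\to\infty$.

\emph{Step 2: the tilted process follows $(\rb,\nu)$.} Write $g_{ij}$ for $g_a$ when $a$ is the switch $i\to j$, and put
\[
\Psi(\nu')=\sup_{t\le T}\Big\|\int_0^t\sum_{i\ne j}w'_i\,g_{ij}\,(\eb_j-\eb_i)\,ds\Big\|.
\]
The second component of \eqref{eq:count} is bounded, so \eqref{eq:lln} with $f=1$ gives $\Psi(\nu_n)\to0$.

Now $\Psi(\nu')=0$ means that, for a.e.\ $t$, the vector $\wb'(t)$ is stationary for the chain with rates $g_{ij}(t)$. These rates are positive, so the stationary law is unique, and by \eqref{eq:flux} it is $\wb(t)$. Thus $\Psi$ vanishes only at $\nu$. It is continuous on the compact space $\M$ by \eqref{eq:weak}, so it is bounded away from $0$ outside each neighborhood of $\nu$. Hence $\nu_n\to\nu$.

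By \eqref{eq:lln} and \eqref{eq:weak}, whenever $fg_a$ is integrable,
\begin{equation}\label{eq:lln2}
\frac1n\int_0^tf\,dN_a\longrightarrow\int_0^tf\mu_a\,ds\qquad\text{uniformly in }t.
\end{equation}
Taking $f=1$ and using \eqref{eq:count} and \eqref{eq:flux}, we get $\zb_n\to\rb$ uniformly. So the event $E_n=\{(\zb_n,\nu_n)\in B_\delta(\rb,\nu)\}$ satisfies $Q_n(E_n)\to1$.

\emph{Step 3: the likelihood ratio.} Shrink $\delta$ so that the closed $\delta$-neighborhood of the range of $\rb$ lies in $W^\circ$. There $c_a$ and $\log c_a$ are Lipschitz. By (P3), $Q_n$-a.s.\ on $E_n$, the ratio of the original density to the tilted one is $e^{-nY_n}$, where
\[
Y_n=\sum_a\Big\{\frac1n\int_0^T\log\frac{g_a(t)}{c_a(\zb_n(t-))}\,dN_a(t)+\int_0^Tw^n_a\big(c_a(\zb_n)-g_a\big)\,dt\Big\}.
\]
On $E_n$, replacing $\zb_n$ by $\rb$ changes $Y_n$ by at most $C\sup_t\|\zb_n(t)-\rb(t)\|\,(1+\sum_aN_a(T)/n)$, which tends to $0$. After this replacement, apply \eqref{eq:lln2} with $f=\log(g_a/c_a(\rb))$, set to $0$ where $g_a=0$, and apply \eqref{eq:weak} to the second integral. We obtain
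\[
Y_n\longrightarrow\sum_a\int_0^T\Big[\mu_a\log\frac{\mu_a}{w_ac_a(\rb)}+w_ac_a(\rb)-\mu_a\Big]dt=J.
\]
Therefore, for every $\eta>0$,
\[
\PP_{\xb_n,i_n}(E_n)\ge e^{-n(J+\eta)}\,Q_n\big(E_n\cap\{Y_n\le J+\eta\}\big)=e^{-n(J+\eta)}(1-o(1)).\qedhere
\]
\end{proof}

\subsection{Goodness of the rate functional}

Taking $\thetab=0$ in \eqref{eq:H} shows that the integrand of $I$ is nonnegative. Hence \eqref{eq:H} also gives $\Phi_\thetab\le I$ for all $\thetab\in\Theta$. By Lemma \ref{lem:compact}, every sequence in $\{I\le K\}\cap\X$ has a subsequence that converges in this set. This proves (0) and completes the proof of Theorem \ref{thm:general}.\qed

\section{Proof of Theorem \ref{thm:orthant}}

Only the lower bound remains. We let the process enter the interior during a short time $\epsilon$, and then apply Proposition \ref{pro:interior}. Conditions (A) and (B) below are weaker forms of \cite[(4.1), (4.2)]{LL}, where $\vb=(1,\dots,1)/\sqrt d$ and $(\rb^\epsilon,\nu^\epsilon)=(\rb+\epsilon\vb,\nu)$.

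\begin{pro}\label{pro:glue}
Let Assumption \ref{ass:rates} hold. Then the lower bound {\rm(2)} holds if there are $\vb\in\R^d$, a constant $C$ and a function $\omega(\epsilon)$, tending to $0$ with $\epsilon$, with the following properties.
\begin{itemize}
\item[(A)] For each $(\rb,\nu)\in\X$ with $I(\rb,\nu)<\infty$, there are paths $\rb^\epsilon$ in $W^\circ$ with $\rb^\epsilon(0)=\zb^0+\epsilon\vb$, and measures $\nu^\epsilon$, such that $\rb^\epsilon\to\rb$ uniformly, $\nu^\epsilon\to\nu$ and $\limsup_{\epsilon\to0}I(\rb^\epsilon,\nu^\epsilon)\le I(\rb,\nu)$.
\item[(B)] For all small $\epsilon>0$ and all $\eta>0$,
\[
\liminf_{n\to\infty}\frac1n\log\PP\Big(\sup_{t\le\epsilon}\|\zb_n(t)-\zb^0\|\le C\epsilon,\ \ \|\zb_n(\epsilon)-\zb^0-\epsilon\vb\|<\eta\Big)\ge-\omega(\epsilon).
\]
\end{itemize}
\end{pro}

\begin{proof}
Fix $(\rb,\nu)\in\X$ with $I(\rb,\nu)<\infty$, then $\delta>0$, and then a small $\epsilon$. By a diagonal argument, (B) remains true when $\eta$ is replaced by some sequence $\eta_n\to0$. Call the resulting event $E_n$.

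Let $(\hat\zb_n,\hat\nu_n)$ be the pair built from the shifted process $(\zb_n,\xi_n)(\epsilon+\cdot)$ on $[0,T]$. The path $\rb$ is uniformly continuous, and $\rho^{(2)}(\hat\nu_n,\nu_n)\le\epsilon$. So if $\epsilon$ is small enough, then for all $n$,
\[
E_n\cap\big\{(\hat\zb_n,\hat\nu_n)\in B_\delta(\rb^\epsilon,\nu^\epsilon)\big\}\subset\big\{(\zb_n,\nu_n)\in B_{2\delta}(\rb,\nu)\big\}.
\]
Among the finitely many states $(\xb,i)$ with $\|\xb-\rb^\epsilon(0)\|<\eta_n$, let $(\xb_n,i_n)$ minimize the probability $\PP_{\xb,i}((\zb_n,\nu_n)\in B_\delta(\rb^\epsilon,\nu^\epsilon))$. The Markov property at time $\epsilon$ and Proposition \ref{pro:interior} for these states give
\[
\liminf_{n\to\infty}\frac1n\log\PP\big((\zb_n,\nu_n)\in B_{2\delta}(\rb,\nu)\big)\ge-\omega(\epsilon)-I(\rb^\epsilon,\nu^\epsilon).
\]
Let $\epsilon\to0$ and use (A).
\end{proof}

It remains to derive (A) and (B) from Assumption \ref{ass:bdry}.

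\emph{Proof of {\rm(A)}.} Apply Lemma \ref{lem:approx} to the optimal flux, with $\alpha$ and $\vb$ from Assumption \ref{ass:bdry}, so that $\rb^\epsilon=\Gamma_\epsilon(\rb)$ lies in $W^\circ$. The hypothesis on the rates holds for reactions by Assumption \ref{ass:bdry}(1), and for switches because $\log q_{ij}$ is bounded. Finally, $I(\rb^\epsilon,\nu^\epsilon)\le J(\rb^\epsilon,\nu^\epsilon,\mub^\epsilon)$ by Lemma \ref{lem:flux}.

\emph{Proof of {\rm(B)}.} Put $M=\lfloor n\epsilon\rfloor$, and prescribe all firings in $[0,\epsilon]$ as follows. The list $l_1,\dots,l_k$ is run through $M$ times. Each $l_j$ is preceded by a switch to $i_j$, unless the fast variable is already there. This is a fixed sequence of $N\le2kM$ firings. It keeps $\zb_n$ within $C\epsilon$ of $\zb^0$ and ends at $\zb^0+M\vb/n$, so for large $n$ it realizes the event in (B).

In round $p$, reaction $l_j$ fires from the point $\zb^0+\frac{p-1}n\vb+\frac1n\vb_{j-1}$. By Assumption \ref{ass:bdry}(2), its intensity is at least $n(p/n)^m$. The same bound holds for the switches when $\epsilon$ is small, since $p/n\le\epsilon$. The total intensity stays below $C_1n$. Integrating (P3) over $0<t_1<\dots<t_N<\epsilon$, we find that the prescribed sequence has probability at least
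\[
e^{-C_1n\epsilon}\,\frac{(n\epsilon)^N}{N!}\,\Big(\frac{M!}{n^M}\Big)^{2km}\ \ge\ e^{-C_1n\epsilon}\,(2k+1)^{-2kn\epsilon}\,\Big(\frac M{en}\Big)^{2kmM}.
\]
Here we used $N!\le N^N$ and $M!\ge(M/e)^M$. This gives (B) with $\omega(\epsilon)=C_2\,\epsilon\log(1/\epsilon)$, and Theorem \ref{thm:orthant} is proved.\qed

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{pro:counter}]
In both systems the propensities are Lipschitz and positive on $W^\circ$, and no reaction that is active at a boundary point is directed out of $W$. These are the conditions on the propensities in \cite[Assumption 2.1]{LL}. Let $\bar\nu$ have the uniform density $\bar\wb$, for which $L_f=0$.

(a) The process $z_n$ is identically $0$. Yet the path $r(t)=t$ has $I(r,\bar\nu)=\int_0^Th(1|t)\,dt<\infty$.

(b) Let $\rb(t)=(1,1-t)$ on $[0,1]$ and $\rb(t)=(t,0)$ on $[1,3]$. Then
\[
I(\rb,\bar\nu)=\int_0^1\big[\lambda_1(\rb(t))+h(1\,|\,1-t)\big]\,dt+\int_1^3h\big(1\,\big|\,|t-2|\big)\,dt<\infty,
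\]
because the singularities are logarithmic. We claim that, for $0<\delta\le1/4$,
\begin{equation}\tag{A.1}\label{eq:tube}
\PP\Big(\sup_{t\le3}\|\zb_n(t)-\rb(t)\|<\delta\Big)\le n\,e^{3n-n/\delta}.
\end{equation}
Since $\rb$ is continuous, this tube contains a Skorohod neighborhood of $\rb$. So \eqref{eq:tube} contradicts (2) once $1/\delta>3+I(\rb,\bar\nu)$.

On the event in \eqref{eq:tube}, the first coordinate increases from $1$ to beyond $2$ in steps of $1/n$. So for each integer $0\le j\le n\delta$, reaction $1$ fires once from a point $(2-j/n,\,b_j/n)$ with $b_j$ an integer. This happens after time $1$, so $b_j<n\delta$. The second coordinate never increases and $\lambda_1(2,0)=0$, so almost surely $1\le b_0\le b_1\le\cdots$.

Let $M$ be the least $j$ with $b_j\le j$. The index $\lfloor n\delta\rfloor$ has this property, so $1\le M\le n\delta$. For $j<M$ we have $j<b_j\le b_M\le M$, and hence
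\[
\lambda_1(2-j/n,\,b_j/n)=e^{-n^2/b_j^2}\le e^{-n^2/M^2}.
\]
Thus reaction $1$ fires at least $M$ times from the region $\{\lambda_1\le e^{-n^2/M^2}\}$.

For a fixed value of $M$, the number of such firings in $[0,3]$ is stochastically dominated by a Poisson variable with mean $3ne^{-n^2/M^2}$. It reaches $M$ with probability at most
\[
\frac{(3n)^M}{M!}\,e^{-n^2/M}\le e^{3n-n/\delta}.
\]
Summing over $1\le M\le n\delta$ proves \eqref{eq:tube}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAPR} A. Agazzi, L. Andreis, R.I.A. Patterson and D.R.M. Renger, \emph{Large deviations for Markov jump processes with uniformly diminishing rates}, Stoch. Process. Appl. 152 (2022), 533--559.

\bibitem{BFG} L. Bertini, A. Faggionato and D. Gabrielli, \emph{Large deviations of the empirical flow for continuous time Markov chains}, Ann. Inst. H. Poincar\'e Probab. Statist. 51 (2015), 867--900.

\bibitem{Bremaud} P. Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, New York, 1981.

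\bibitem{BDG} A. Budhiraja, P. Dupuis and A. Ganguly, \emph{Large deviations for small noise diffusions in a fast Markovian environment}, arXiv:1705.02948.

\bibitem{DV} D.J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol. I, 2nd edition, Springer, New York, 2003.

\bibitem{DEW} P. Dupuis, R.S. Ellis and A. Weiss, \emph{Large deviations for Markov processes with discontinuous statistics, I: General upper bounds}, Ann. Probab. 19 (1991), 1280--1297.

\bibitem{DRW} P. Dupuis, K. Ramanan and W. Wu, \emph{Large deviation principle for finite-state mean field interacting particle systems}, arXiv:1601.06219.

\bibitem{FGR} A. Faggionato, D. Gabrielli and M. Ribezzi Crivellari, \emph{Averaging and large deviation principles for fully-coupled piecewise deterministic Markov processes and applications to molecular motors}, arXiv:0808.1910.

\bibitem{KS} R.C. Kraaij and M.C. Schlottke, \emph{A large deviation principle for Markovian slow-fast systems}, arXiv:2011.05686.

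\bibitem{Kurtz} T.G. Kurtz, \emph{Averaging for martingale problems and stochastic approximation}, in Applied Stochastic Analysis, Lecture Notes in Control and Inform. Sci. 177, Springer, Berlin, 1992, 186--209.

\bibitem{LL} T. Li and F. Lin, \emph{Large deviations for two scale chemical kinetic processes}, arXiv:1504.03781.

\bibitem{Liptser} R. Liptser, \emph{Large deviations for two scaled diffusions}, Probab. Theory Relat. Fields 106 (1996), 71--104.

\bibitem{PS} E. Pardoux and B. Samegni-Kepgnou, \emph{Large deviation principle for Poisson driven SDEs in epidemic models}, arXiv:1606.01619.

\bibitem{PR} R.I.A. Patterson and D.R.M. Renger, \emph{Large deviations of reaction fluxes}, arXiv:1802.02512.

\bibitem{Pop} L. Popovic, \emph{Large deviations of Markov chains with multiple time-scales}, arXiv:1709.09275.

\bibitem{Puh} A.A. Puhalskii, \emph{On large deviations of coupled diffusions with time scale separation}, arXiv:1306.5446.

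\bibitem{SW95} A. Shwartz and A. Weiss, \emph{Large Deviations for Performance Analysis}, Chapman and Hall, London, 1995.

\bibitem{SW05} A. Shwartz and A. Weiss, \emph{Large deviations with diminishing rates}, Math. Oper. Res. 30 (2005), 281--310.

\bibitem{YS} S. Yasodharan and R. Sundaresan, \emph{Large deviations of mean-field interacting particle systems in a fast varying environment}, arXiv:2008.06855.

\end{thebibliography}

\end{document}
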